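\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cft}{CohFT}
\newcommand{\cfts}{CohFTs}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\M}{\overline{\MM}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\nc}{{\mathbb{C}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{nota}{Notation}
\newtheorem{rem}{Remark}

\begin{document}

\title[Noninvertible Cohomological Field Theories]
{Intersection Numbers and Noninvertible Cohomological Field Theories
in All Genera}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study cohomological field theories whose three point function
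vanishes. In rank one these are exactly the noninvertible theories.
Their classes have degree at least $2g-2+n$, and their fourth tensor
powers are zero. We classify, in all genera and in every rank, the
theories whose classes have degree at least $\frac83(2g-2+n)$. The
intersection numbers with the $\kappa$ and $\psi$ classes are free
coordinates on their moduli space, and this fails for every constant
smaller than $\frac83$. For constants larger than $\frac{20}{7}$ we
present each theory as a sum over stable graphs and deduce that it is
tautological. As an application, we obtain rank one theories which are
not limits of invertible ones.
\end{abstract}

\maketitle

A cohomological field theory (\cft) is a system of cohomology classes
on the moduli spaces $\M_{g,n}$ of stable curves which factorize along
the boundary strata. Kontsevich and Manin \cite{KM} abstracted this
notion from Gromov-Witten theory, and it is a basic problem to describe
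the moduli space of all such theories. The answer is known when the
algebra defined by the three point function is semisimple \cite{Gi,Te}.
This paper concerns the opposite extreme, where the multiplication is
zero. Its starting point is the work of Kabanov and Kimura \cite{KK}.

Consider first theories of rank one. Such a theory is invertible with
respect to the tensor product exactly when its three point function is
nonzero. Kaufmann, Manin, and Zagier \cite{KMZ} described the invertible
theories in genus zero by means of the $\kappa$ classes. Kabanov and
Kimura \cite{KK} treated genus one, where the class $\lambda_1$ appears
as well. The answer in all genera was conjectured by Manin and Zograf
\cite{MZ} and proved by Teleman \cite{Te}.

The noninvertible theories behave quite differently. It was shown in
\cite{KK}, using Getzler's relation \cite{Ge}, that their genus zero
potential vanishes and that this relation imposes no condition on their
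genus one potential. They were not pursued further there. Interesting
examples in all genera have been found since, notably Norbury's class
$\Theta$ \cite{No} and a theory built by Kazarian and Norbury \cite{KN}
from $\lambda_g\lambda_{g-1}$ and $\lambda_g\lambda_{g-2}$. In higher
rank, Pandharipande and Zvonkine \cite{PZ} constructed non-semisimple
theories from \emph{minimal} classes, that is, classes which vanish on
the boundary. Their construction was placed in a general deformation
theory in \cite{DSVV}. We do not know of an earlier classification
theorem in all genera for theories with zero multiplication.

We organize these theories by their \emph{slope}. This is the largest
number $\sigma$ such that, for all $g$ and $n$, the class on $\M_{g,n}$
has no component of degree less than $\sigma(2g-2+n)$. The slope of a
nonzero theory lies between $0$ and $3$. Semisimple theories have slope
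$0$, and the examples of \cite{No,KN} have slope $2$.

In the first part of the paper we show that no theory has slope strictly
between $0$ and $1$. Consequently a \cft\ is nilpotent with respect to
the tensor product if and only if its three point function vanishes. We
then classify the theories of slope at least $\frac83$ in every rank.
Such a theory $\Omega$ is determined by the intersection numbers
\begin{equation}
\label{numbers}
\int_{\M_{g,n}}\Omega_{g,n}\,\psi_1^{a_1}\cdots\psi_n^{a_n}\,
\kappa_{j_1}\cdots\kappa_{j_r},
\qquad 3\Big(\sum a_i+\sum j_l\Big)+n\le g-1,
\end{equation}
and, apart from symmetry in the marked points, these numbers can be
prescribed arbitrarily. The constant $\frac83$ is optimal for this
statement. The proofs use the inductive method of Arbarello and Cornalba
\cite{AC2} and, like Teleman's proof, the theorem of Madsen and Weiss
\cite{MW}. In \cite{Te} the stable cohomology contains the classes of
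the theory and makes it rigid. Here it is Poincar\'e dual to them and
makes the theory unobstructed.

In the second part we write the theories down. If the slope exceeds
$\frac{20}{7}$, then
\begin{equation}
\label{intro:graphs}
\Omega_{g,n}=\sum_{\Gamma}\frac{1}{|\Aut(\Gamma)|}\,\rho_{\Gamma*}
\Big(\prod_{e\in E(\Gamma)}\frac{-1}{\psi_e+\psi_e'}\,
\prod_{v\in V(\Gamma)}\mu_{g(v),n(v)}\Big),
\end{equation}
where the sum is over stable graphs, the $\mu_{g,n}$ are minimal
classes, and the division is performed by an explicit operator. This is
a counterpart of Givental's formula for theories with zero
multiplication. We show that the minimal classes involved are multiples
of $\lambda_g\lambda_{g-1}\psi_1\cdots\psi_n$ by polynomials in the
$\kappa$ and $\psi$ classes, so all these theories are tautological.
Correcting the boundary values of a class by dividing by
$\psi_e+\psi_e'$ is also the mechanism of Pixton's recent construction
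of minimal classes \cite{Pi}.

These results do not complete the classification, even in rank one. We
do not classify the theories of slope between $1$ and $\frac83$, among
which is $\Theta$. We also do not know whether all theories of slope
between $\frac83$ and $\frac{20}{7}$ are tautological.

Section~\ref{curves} collects what we need about the moduli space of
curves. In section~\ref{slope} we define the slope and prove the
nilpotence theorem. Section~\ref{classification} contains the
classification. In section~\ref{explicit} we find tautological
expressions for the minimal classes, and in section~\ref{graphs} we
prove \eqref{intro:graphs}. Section~\ref{rankone} gives the consequences
for theories of rank one and for theories with a unit.

\section{Moduli Space of Curves}
\label{curves}

\begin{nota}
Cohomology is taken with complex coefficients. We write
$\chi(g,n)=2g-2+n$, or simply $\chi$, and consider only pairs $(g,n)$
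with $\chi>0$. The case $n=0$ is included. A class on $\M_{g,n}$ of
degree
\[
k(g,n,d):=2(3g-3+n-d)
\]
is said to have \emph{dimension} $d$.
\end{nota}

\subsection{Stable Graphs}

Let $\G_{g,n}$ be the set of isomorphism classes of stable graphs of
genus $g$ with $n$ labeled tails. A graph $\Gamma$ has vertices
$V(\Gamma)$ and edges $E(\Gamma)$, and a vertex $v$ has genus $g(v)$ and
valence $n(v)$. There is a gluing morphism
\[
\rho_\Gamma:\M(\Gamma):=\prod_{v\in V(\Gamma)}\M_{g(v),n(v)}
\longrightarrow\M_{g,n},
\]
and one has
\begin{equation}
\label{additive}
\sum_{v\in V(\Gamma)}\chi(g(v),n(v))=\chi(g,n).
\end{equation}
If $\Gamma$ has at least one edge, each factor of $\M(\Gamma)$ has
smaller dimension than $\M_{g,n}$. All our inductions over pairs $(g,n)$
are on this dimension, and ``smaller pairs'' refers to it.

\subsection{Tautological Classes}

We use the classes $\psi_i$, the classes $\kappa_j$ in the convention of
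\cite{AC1}, and the Chern classes $\lambda_j$ of the Hodge bundle. The
two $\psi$ classes on $\M(\Gamma)$ at an edge $e$ are denoted by
$\psi_e$ and $\psi_e'$. A class is \emph{tautological} if it is a linear
combination of push forwards, under the maps $\rho_\Gamma$, of monomials
in the $\kappa$ and $\psi$ classes. The tautological classes form a
ring which contains the $\lambda$ classes, and they are preserved by
the maps $\rho_{\Gamma*}$.

Let $R_n=\nc[\kappa_1,\kappa_2,\ldots,\psi_1,\ldots,\psi_n]$ be the
polynomial ring in which $\kappa_j$ has weight $j$ and $\psi_i$ has
weight $1$. We write $R_n^d$ for its part of weight $d$ and
$R_n^\vee=\bigoplus_d(R_n^d)^*$ for its graded dual.

We need two facts about the moduli space $\MM_{g,n}$ of smooth curves.
The first is due to Harer \cite{H2}. The second combines Harer stability
\cite{H1}, in the range of Boldsen and Randal-Williams (see
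\cite[Theorems 1.1, 1.2]{Wa}), with the theorems of Madsen and Weiss
\cite{MW} and of Looijenga \cite[Proposition 2.2]{Lo}.

\begin{thm}
\label{open}
\begin{enumerate}
\item If $g\ge1$, then $H^j(\MM_{g,n})=0$ for $j>4g-4+n$.
\item If $g\ge2$ and $3d\le g-1$, then the map
$R_n^d\to H^{2d}(\MM_{g,n})$ is an isomorphism, and
$H^{2d-1}(\MM_{g,n})=0$. \qed
\end{enumerate}
\end{thm}

\subsection{Minimal Classes}

Following \cite{PZ}, a class $\alpha$ on $\M_{g,n}$ is called
\emph{minimal} if $\rho_\Delta^*\alpha=0$ for every graph $\Delta$ with
one edge. The minimal classes form an ideal.

A \emph{boundary datum} of degree $k$ is a family of classes
$\alpha_\Delta\in H^k(\M(\Delta))^{\Aut(\Delta)}$, indexed by the graphs
with one edge, with the following property: for each graph $\Gamma$ with
two edges $e$ and $e'$, the pull backs of $\alpha_{\Gamma/e}$ and
$\alpha_{\Gamma/e'}$ to $\M(\Gamma)$ agree. The restrictions of a class
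on $\M_{g,n}$ form a boundary datum.

The boundary of $\M_{g,n}$ is a divisor with normal crossings. By
Deligne's weight spectral sequence \cite{De} (see \cite{PW} for this
form), the complex whose $p^{\text{th}}$ term is
\[
\bigoplus_{|E(\Gamma)|=p}
\big(H^k(\M(\Gamma))\otimes\det\nc^{E(\Gamma)}\big)^{\Aut(\Gamma)},
\]
and whose differential is the alternating sum of the restrictions, has
$p^{\text{th}}$ cohomology $\mathrm{gr}^W_kH_c^{k+p}(\MM_{g,n})$. The
cases $p=0$ and $p=1$ give the following.

\begin{prop}
\label{deligne}
The minimal classes of degree $k$ form the image of
$H_c^k(\MM_{g,n})\to H^k(\M_{g,n})$. If $H_c^{k+1}(\MM_{g,n})=0$, then
every boundary datum of degree $k$ comes from a class on $\M_{g,n}$.
\qed
\end{prop}

\begin{lm}
\label{extension}
Let $g\ge2$ and $3d\le g-1$. Given a boundary datum of degree $k(g,n,d)$
and a functional $\varphi\in(R_n^d)^*$, there is a unique class $\alpha$
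of dimension $d$ on $\M_{g,n}$ which restricts to this datum and
satisfies $\int\alpha\,Q=\varphi(Q)$ for all $Q\in R_n^d$.
\end{lm}

\begin{proof}
Put $k=k(g,n,d)$. By Poincar\'e duality and Theorem~\ref{open}, the
group $H_c^{k+1}(\MM_{g,n})=H^{2d-1}(\MM_{g,n})^*$ vanishes. Hence the
datum has an extension, which is unique up to a minimal class. Consider
the maps
\[
H^k_c(\MM_{g,n})\longrightarrow
\{\text{minimal classes of degree $k$}\}\longrightarrow(R_n^d)^*,
\]
the second of which is given by integration. The first is surjective by
Proposition~\ref{deligne}. The composition is bijective by Poincar\'e
duality and Theorem~\ref{open}. Therefore the second map is bijective,
which proves the lemma.
\end{proof}

Push forwards of minimal classes restrict to the boundary in a simple
way. Let $\Delta$ have one edge. A \emph{$\Delta$-structure} $f$ on
$\Gamma$ consists of an edge $e(f)$ of $\Gamma$ and an isomorphism
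between $\Delta$ and the graph obtained by contracting all the other
edges. It induces a gluing morphism $\rho_f:\M(\Gamma)\to\M(\Delta)$.

\begin{lm}
\label{excess}
If $w\in H^\bullet(\M(\Gamma))$ is a sum of products of minimal classes
on the factors, then
\[
\rho_\Delta^*\,\rho_{\Gamma*}w=
\sum_f\rho_{f*}\big((-\psi_{e(f)}-\psi'_{e(f)})\,w\big),
\]
where $f$ runs over the $\Delta$-structures on $\Gamma$.
\end{lm}

\begin{proof}
The excess intersection formula of \cite[Appendix A]{GrP} has two kinds
of terms. Those in which the edge of $\Delta$ is an edge of $\Gamma$ are
the ones displayed. In each of the others $w$ is pulled back to a
boundary divisor of $\M(\Gamma)$, where it vanishes.
\end{proof}

\section{The Slope of a Cohomological Field Theory}
\label{slope}

\subsection{Basic Definitions}

Let $V$ be a finite dimensional complex vector space with a
nondegenerate symmetric bilinear form $h$. Given tensors in
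$V^{\otimes n(v)}$ at the vertices of a graph $\Gamma\in\G_{g,n}$, let
$h_\Gamma$ denote their contraction by $h$ along the edges. The result
lies in $V^{\otimes n}$.

\begin{df}
A \emph{\cft} on $(V,h)$ is a collection of $S_n$-invariant elements
$\Omega_{g,n}\in H^{\mathrm{even}}(\M_{g,n})\otimes V^{\otimes n}$ such
that
\begin{equation}
\label{gluing}
\rho_\Gamma^*\,\Omega_{g,n}=
h_\Gamma\Big(\bigotimes_{v\in V(\Gamma)}\Omega_{g(v),n(v)}\Big)
\end{equation}
for all $\Gamma\in\G_{g,n}$. Its \emph{rank} is $\dim V$.
\end{df}

These are the complete \cfts\ of \cite{KK}, with classes of even degree.
No unit is required. It is enough to impose \eqref{gluing} for graphs
with one edge. The tensor product of two theories is formed by taking
the tensor product of the spaces $(V,h)$ and the cup product of the
classes.

The \emph{intersection numbers} of $\Omega$ are the elements
$c_{g,n}(\Omega)\in(R_n^\vee\otimes V^{\otimes n})^{S_n}$ given by
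\[
c_{g,n}(\Omega)(Q)=\int_{\M_{g,n}}\Omega_{g,n}\,Q .
\]
On $R_n^d$ only the component of $\Omega_{g,n}$ of dimension $d$
contributes.

\begin{df}
The \emph{slope} of $\Omega$ is the infimum of the ratios $k/\chi(g,n)$
over all $g,n,k$ such that $\Omega_{g,n}$ has a nonzero component of
degree $k$. The zero theory has infinite slope.
\end{df}

We shall use the following consequence of \eqref{additive} repeatedly.

\begin{lm}
\label{degrees}
If each $\Omega_{g(v),n(v)}$ vanishes in degrees less than
$\sigma\chi(g(v),n(v))$, then the right hand side of \eqref{gluing}
vanishes in degrees less than $\sigma\chi(g,n)$. \qed
\end{lm}

\subsection{Nilpotence}

\begin{thm}
\label{gap}
If $\Omega_{0,3}\ne0$, then $\Omega$ has slope $0$. If $\Omega_{0,3}=0$,
then $\Omega$ has slope at least $1$.
\end{thm}

\begin{proof}
The first statement is clear. Suppose that $\Omega_{0,3}=0$, and let
$\alpha$ be the component of $\Omega_{g,n}$ of some degree $k<\chi$. By
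induction and Lemma~\ref{degrees}, the class $\alpha$ is minimal.

If $g\ge1$, then $H^k_c(\MM_{g,n})$ is dual to
$H^{6g-6+2n-k}(\MM_{g,n})$. This group vanishes by Theorem~\ref{open},
since $6g-6+2n-k>4g-4+n$. Thus $\alpha=0$ by Proposition~\ref{deligne}.

If $g=0$, the cohomology of $\M_{0,n}$ in positive degrees is spanned by
boundary strata \cite{Ke}. By Poincar\'e duality a nonzero minimal class
therefore has degree $2n-6$, and this is at least $n-2$ when $n\ge4$.
For $n=3$ we have $\alpha=0$ by assumption.
\end{proof}

\begin{crl}
\label{nilpotent}
Some tensor power of $\Omega$ vanishes if and only if $\Omega_{0,3}=0$.
In that case $\Omega^{\otimes4}=0$.
\end{crl}

\begin{proof}
If $\Omega_{0,3}\neq0$, then no tensor power of $\Omega_{0,3}$ vanishes.
Otherwise $\Omega^{\otimes4}$ has slope at least $4$, while $\M_{g,n}$
has real dimension $6g-6+2n\le3\chi$.
\end{proof}

\section{Classification by Intersection Numbers}
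\label{classification}

\begin{df}
For $\sigma\ge0$ let $\CC_\sigma(V)$ be the vector space of all
collections $c_{g,n}\in(R_n^\vee\otimes V^{\otimes n})^{S_n}$ such that
$c_{g,n}$ vanishes on $R_n^d$ whenever $k(g,n,d)<\sigma\chi(g,n)$.
\end{df}

The intersection numbers of a theory of slope at least $\sigma$ lie in
$\CC_\sigma(V)$. A direct calculation gives
\begin{equation}
\label{cone}
k(g,n,d)\ge\tfrac83\,\chi(g,n)\quad\Longleftrightarrow\quad
3d+n\le g-1 ,
\end{equation}
so the numbers \eqref{numbers} are the coordinates on $\CC_{8/3}(V)$.

\begin{thm}
\label{main}
Let $\sigma\ge\frac83$. The map $\Omega\mapsto c(\Omega)$ is a bijection
from the set of \cfts\ on $(V,h)$ of slope at least $\sigma$ onto
$\CC_\sigma(V)$.
\end{thm}

\begin{proof}
Fix $c\in\CC_\sigma(V)$. We show by induction that there is exactly one
$S_n$-invariant even class $\Omega_{g,n}$ which satisfies
\eqref{gluing}, vanishes in degrees less than $\sigma\chi$, and has
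intersection numbers $c_{g,n}$. Suppose that this is known for all
smaller pairs.

For a graph $\Delta\in\G_{g,n}$ with one edge, let $\alpha_\Delta$ be
the right hand side of \eqref{gluing}, which is already defined. It is
invariant under $\Aut(\Delta)$, because $h$ is symmetric and the classes
at the vertices are even and invariant under permutations. Let $\Gamma$
have two edges $e$ and $e'$. By \eqref{gluing} for smaller pairs, both
$\alpha_{\Gamma/e}$ and $\alpha_{\Gamma/e'}$ pull back to
$h_\Gamma(\bigotimes_v\Omega_{g(v),n(v)})$. Hence the components of the
$\alpha_\Delta$ of any given degree form a boundary datum with
coefficients in $V^{\otimes n}$.

We now determine the component of $\Omega_{g,n}$ of dimension $d$.

Suppose that $k(g,n,d)<\sigma\chi$. The component is required to be
zero. This agrees with \eqref{gluing} by Lemma~\ref{degrees}, and with
the prescribed intersection numbers because $c\in\CC_\sigma(V)$.

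Suppose that $k(g,n,d)\ge\sigma\chi$. Then $3d+n\le g-1$ by
\eqref{cone}. In particular $3d\le g-1$, and $g\ge2$ because $\chi>0$.
By Lemma~\ref{extension} there is a unique class of dimension $d$ with
the required restrictions and the required intersection numbers.

Finally, the family $\{\alpha_\Delta\}$ and the element $c_{g,n}$ are
invariant under $S_n$. By uniqueness, so is $\Omega_{g,n}$.
\end{proof}

The constant $\frac83$ entered through the stable range. The
Faber-Zagier relations show that it is the true threshold.

\begin{prop}
\label{sharp}
If $0\le\sigma<\frac83$, then some element of $\CC_\sigma(V)$ is not the
collection of intersection numbers of any \cft.
\end{prop}

\begin{proof}
Let $g=3d-1$. The ratio $k(g,0,d)/\chi(g,0)=(8d-6)/(3d-2)$ tends to
$\frac83$, so we may choose $d$ for which it is at least $\sigma$. Since
$3d>g-1$, Theorem 1 of \cite{PPZ} gives a relation $Q+\beta=0$ in
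$H^{2d}(\M_{g,0})$. Here $Q\in R_0^d$, and $\beta$ is a combination of
push forwards of monomials in the $\kappa$ and $\psi$ classes from
graphs with at least one edge. Since $d\equiv g-1$ modulo $2$, the
polynomial $Q$ is the first Faber-Zagier relation. Its coefficient of
$\kappa_1^d$ is nonzero.

Choose $c\in\CC_\sigma(V)$ whose only nonzero component is a functional
on $R_0^d$ in genus $g$ which does not vanish on $Q$. If $c=c(\Omega)$,
then \eqref{gluing} expresses $\int\Omega_{g,0}\,\beta$ through the
intersection numbers of smaller pairs, and these are zero. Hence
$\int\Omega_{g,0}\,Q=0$, a contradiction.
\end{proof}

\section{Explicit Expressions for the Minimal Classes}
\label{explicit}

In this section $g\ge2$. Put
\[
\varepsilon_{g,n}:=\lambda_g\lambda_{g-1}\psi_1\cdots\psi_n .
\]
This class has dimension $g-2$, and it is minimal. Indeed,
$\lambda_g\lambda_{g-1}$ vanishes on every boundary divisor except those
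with a rational tail \cite{Fa}. If the tail carries $s$ marked points,
then the product of their $\psi$ classes vanishes on $\M_{0,s+1}$.

\begin{prop}
\label{multiples}
If $3d\le g-2$, then every minimal class of dimension $d$ on $\M_{g,n}$
has the form $\varepsilon_{g,n}Q$ with $Q\in R_n^{g-2-d}$. In
particular, it is tautological.
\end{prop}

For $n=0$ this amounts to the nondegeneracy of Faber's pairing \cite{Fa}
on classes of small degree, and we make no claim of novelty for that
case. We need the statement with marked points, and we prove it in the
rest of this section.

\subsection{A Generating Function}

Introduce formal variables $s_j$ for $j\ge1$ and $t_{i,a}$ for
$1\le i\le n$, $a\ge0$, of weights $j$ and $a$ respectively. Put
\[
y(z)=\exp\Big(-\sum_{j\ge1}s_jz^j\Big)=\sum_{j\ge0}y_jz^j,
\qquad t_i(z)=\sum_{a\ge0}t_{i,a}z^a .
\]
Then $y_0=1$, the element $y_j$ has weight $j$, and $y_1,y_2,\ldots$
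freely generate $\nc[s_1,s_2,\ldots]$. Let
\[
\mathcal E=\exp\Big(\sum_{j\ge1}s_j\kappa_j\Big)\prod_{i=1}^nt_i(\psi_i),
\qquad F=\int_{\M_{g,n}}\varepsilon_{g,n}\,\mathcal E .
\]
Evaluation on $\mathcal E$ identifies $(R_n^d)^*$ with the space
$\mathcal P^d$ of polynomials of weight $d$ in the $y_j$ and $t_{i,a}$
which are linear in each of the series $t_1,\ldots,t_n$.

\begin{nota}
For a series $f(z)=\sum f_lz^l$ and an integer $j\ge0$ put
\[
f^{\la j\ra}:=\sum_{l\ge0}\frac{f_l\,x^{l+j}}{(2l+2j+1)!!}.
\]
We write $Y=y^{\la0\ra}$ and $A_j=y^{\la j\ra}/Y$. The coefficient of
$x^m$ in a series is denoted by $[x^m]$.
\end{nota}

\begin{lm}
\label{genfun}
There is a nonzero constant $C_{g,n}$ such that
\[
F=C_{g,n}\,[x^{g-2}]\;Y^{-\chi}\prod_{i=1}^nt_i^{\la0\ra}.
\]
\end{lm}

\begin{proof}
We use two known formulas. The first was conjectured by Faber \cite{Fa}
and proved in \cite{GeP,Gi} (see also \cite{BS}). If $a_i\ge0$ and
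$a_1+\cdots+a_N=g-2$, then
\[
\int_{\M_{g,N}}\lambda_g\lambda_{g-1}\prod_{i=1}^N\psi_i^{a_i+1}
=C_g\,\frac{(2g-3+N)!}{\prod_i(2a_i+1)!!},
\qquad C_g=\frac{|B_{2g}|}{2^{2g-1}(2g)!},
\]
where $B_{2g}$ is the Bernoulli number. This includes the case $g=2$,
$N=0$, where both sides equal $\frac1{5760}$.

The second formula trades $\kappa$ classes for marked points
\cite{KMZ,MZ}. In an integral of $\psi$ and $\lambda$ classes over
$\M_{g,n}$, the factor $\exp(\sum s_j\kappa_j)$ may be replaced by
$\frac1{m!}\prod_{l=1}^m\psi_{n+l}\big(1-y(\psi_{n+l})\big)$, provided
that one integrates over $\M_{g,n+m}$ and sums over $m\ge0$. Together
they give
\[
F=C_g\,[x^{g-2}]\sum_{m\ge0}\frac{(\chi-1+m)!}{m!}\,(1-Y)^m
\prod_{i=1}^nt_i^{\la0\ra}.
\]
The sum over $m$ equals $(\chi-1)!\,Y^{-\chi}$.
\end{proof}

Fix $d\le g-2$ and put $m=g-2-d$. Each $Q\in R_n^m$ defines the
functional $Q'\mapsto\int\varepsilon_{g,n}QQ'$ on $R_n^d$. Let
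$\mathcal I\subset\mathcal P^d$ be the space of all these functionals.

\begin{lm}
\label{image}
Let $G$ be a linear combination of products
$A_{j_1}\cdots A_{j_r}\prod_it_i^{\la a_i\ra}$ with
$\sum j_l+\sum a_i=m$. Then $[x^{g-2}]\,Y^{-\chi}G$ lies in
$\mathcal I$.
\end{lm}

\begin{proof}
Multiplying $\mathcal E$ by $\kappa_j$ amounts to applying
$\partial_j=\partial/\partial s_j$. Multiplying it by $\psi_i$ amounts
to applying $D_i=\sum_at_{i,a}\,\partial/\partial t_{i,a+1}$. We have
$D_it_i^{\la a\ra}=t_i^{\la a+1\ra}$ and
$\partial_jy^{\la l\ra}=-y^{\la l+j\ra}$, and therefore
\[
\partial_jY^{-\chi}=\chi A_jY^{-\chi},\qquad
\partial_jA_l=A_jA_l-A_{j+l}.
\]
By Lemma~\ref{genfun}, the functional defined by
$\kappa_{j_1}\cdots\kappa_{j_r}\prod_i\psi_i^{a_i}$ is thus
\[
C_{g,n}\,[x^{g-2}]\;Y^{-\chi}
\Big(\chi(\chi+1)\cdots(\chi+r-1)\,A_{j_1}\cdots A_{j_r}+\cdots\Big)
\prod_it_i^{\la a_i\ra}.
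\]
The omitted terms are products of fewer than $r$ of the $A_j$ with the
same sum of indices. Since $\chi>0$ and $A_0=1$, the lemma follows by
induction on $r$.
\end{proof}

\subsection{A Bilinear Identity}

It remains to find expressions $G$ which vanish to high order in $x$.
For $L\ge1$ and a series $f$ we form an alternating sum, in the manner
of a Hirota derivative:
\[
N_L(f):=\sum_{j=0}^{2L}(-1)^j\binom{2L}{j}
(2j+2L-1)!!\,(6L-2j-1)!!\;f^{\la j\ra}\,y^{\la2L-j\ra}.
\]
We also put $N_0(f)=f^{\la0\ra}Y$, so that $N_0(f)=f_0+O(x)$.

\begin{lm}
\label{bilinear}
For each $L\ge1$ there is a constant $b_L>0$ such that
\[
N_L(f)=b_L\,(f_L+f_0\,y_L)\,x^{3L}+O(x^{3L+1}).
\]
\end{lm}

\begin{proof}
Let $r_l(j)=(2j+2L-1)!!/(2j+2l+1)!!$. The coefficient of
$f_l\,y_{l'}\,x^{2L+l+l'}$ in $N_L(f)$ is
\[
\sum_{j=0}^{2L}(-1)^j\binom{2L}{j}\,r_l(j)\,r_{l'}(2L-j).
\]
For $l<L$ the function $r_l(j)=\prod_{i=l+1}^{L-1}(2j+2i+1)$ is a
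polynomial in $j$ of degree less than $L$. The alternating sum kills
polynomials of degree less than $2L$. Hence among the pairs with
$l+l'\le L$ only $(L,0)$ and $(0,L)$ contribute. The substitution
$j\mapsto2L-j$ shows that they have the same coefficient $b_L$.

We have $r_L(j)=1/(2j+2L+1)$. Divide the polynomial $r_0(2L-j)$ by
$2j+2L+1$. The quotient is killed by the alternating sum, and the
remainder is $\prod_{i=1}^{L-1}(6L+2i+2)$. Therefore
\[
b_L=\prod_{i=1}^{L-1}(6L+2i+2)\int_0^1u^{2L}(1-u^2)^{2L}\,du>0.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{multiples}]
By Lemma~\ref{extension}, a minimal class of dimension $d$ is determined
by the functional which it defines on $R_n^d$. The classes
$\varepsilon_{g,n}Q$ are minimal, so it is enough to show that
$\mathcal I=\mathcal P^d$.

The hypothesis says that $m\ge2d$. Given $j_1,\ldots,j_r\ge1$ and
$a_1,\ldots,a_n\ge0$ with total sum $d$, put
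\[
G=A_1^{\,m-2d}\;\prod_{l=1}^r\frac{N_{j_l}(y)}{Y^2}\;
\prod_{i=1}^n\frac{N_{a_i}(t_i)}{Y}.
\]
This is an expression of the kind allowed in Lemma~\ref{image}. Since
$A_1=x/3+O(x^2)$ and $Y=1+O(x)$, Lemma~\ref{bilinear} shows that $G$
begins with the power $x^{m-2d+3d}=x^{g-2}$. Hence
$[x^{g-2}]\,Y^{-\chi}G$ is a nonzero multiple of
\[
\prod_{l=1}^ry_{j_l}\;\prod_{a_i=0}t_{i,0}\;
\prod_{a_i>0}\big(t_{i,a_i}+t_{i,0}\,y_{a_i}\big),
\]
and this polynomial lies in $\mathcal I$. By induction on $\sum a_i$, so
does every monomial $\prod_ly_{j_l}\prod_it_{i,a_i}$ of weight $d$.
These monomials span $\mathcal P^d$.
\end{proof}

\section{Presentation of the Theories via Graphs}
\label{graphs}

\subsection{Vertices and Edges}

Let $3d\le g-2$ and $\varphi\in(R_n^d)^*$. We denote by $[\varphi]_g$
the unique minimal class of dimension $d$ on $\M_{g,n}$ which defines
the functional $\varphi$. It exists by Lemma~\ref{extension} and is
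tautological by Proposition~\ref{multiples}. The ring $R_n$ acts on
$R_n^\vee$ by $(Q\varphi)(Q')=\varphi(QQ')$. By uniqueness, the map
$\varphi\mapsto[\varphi]_g$ is $S_n$-equivariant and satisfies
\begin{equation}
\label{module}
\psi_i\,[\varphi]_g=[\psi_i\varphi]_g .
\end{equation}

Let $B$ be the graded dual of $\nc[\psi]$, with basis
$\beta_0,\beta_1,\ldots$ dual to the powers of $\psi$. Thus
$\psi\beta_a=\beta_{a-1}$, where $\beta_{-1}=0$, and
$R_n^\vee=R_0^\vee\otimes B^{\otimes n}$. On $B\otimes B$ let $\psi$ and
$\psi'$ act on the first and the second factor. Define an operator $P$
on $B\otimes B$ by
\[
P(\beta_a\otimes\beta_b)=
-\sum_{i=0}^b(-1)^i\,\beta_{a+1+i}\otimes\beta_{b-i}
\qquad\text{if $a>b$.}
\]
If $a<b$ we use the same formula with the two factors interchanged, and
if $a=b$ we take the average of the two formulas. Then $P$ commutes with
the interchange of the factors, and the sum telescopes to give
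\begin{equation}
\label{inverse}
-(\psi+\psi')\,P=\mathrm{id}.
\end{equation}
This is the meaning of $-1/(\psi_e+\psi'_e)$ in \eqref{intro:graphs}.
Note also that $P$ replaces an index $a$, in either factor, by indices
which are at most $2a+1$.

\subsection{The Sum over Graphs}

Let $\sigma>\frac{20}7$ and $\varphi\in\CC_\sigma(V)$. A direct
calculation gives
\begin{equation}
\label{smallcone}
k(g,n,d)>\tfrac{20}{7}\,\chi(g,n)\quad\Longleftrightarrow\quad
7d+3n\le g-2 .
\end{equation}
For $\Gamma\in\G_{g,n}$ consider the element
\[
h_\Gamma\Big(\bigotimes_{v\in V(\Gamma)}\varphi_{g(v),n(v)}\Big)
\in\bigotimes_{v\in V(\Gamma)}R_{n(v)}^\vee\otimes V^{\otimes n}.
\]
It has one factor $B$ for each half-edge. Apply $P$ to the two factors
belonging to each edge. A term which had weight $d_v$ at the vertex $v$
turns into terms of weight at most $2d_v+n(v)$ at $v$. By
\eqref{smallcone},
\[
3\big(2d_v+n(v)\big)\le g(v)-2 .
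\]
We may therefore apply $[\;\cdot\;]_{g(v)}$ at every vertex. Denote the
result by $w_\Gamma\in H^\bullet(\M(\Gamma))\otimes V^{\otimes n}$, and
put
\begin{equation}
\label{graphsum}
\Omega^\varphi_{g,n}:=\sum_{\Gamma\in\G_{g,n}}
\frac1{|\Aut(\Gamma)|}\,\rho_{\Gamma*}\,w_\Gamma .
\end{equation}
This is \eqref{intro:graphs} with $\mu_{g,n}=[\varphi_{g,n}]_g$.

\begin{thm}
\label{formula}
Let $\sigma>\frac{20}7$. For every $\varphi\in\CC_\sigma(V)$ the classes
\eqref{graphsum} form a \cft\ of slope at least $\sigma$. Every \cft\ on
$(V,h)$ of slope at least $\sigma$ equals $\Omega^\varphi$ for a unique
$\varphi\in\CC_\sigma(V)$.
\end{thm}

\begin{proof}
The elements $\varphi_{g,n}$, the form $h$, and the operator $P$ are
symmetric. Hence $w_\Gamma$ does not depend on any ordering of the
half-edges, and $\Omega^\varphi_{g,n}$ is $S_n$-invariant.

Let $\Delta$ have one edge. Since $w_\Gamma$ is a sum of products of
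minimal classes, Lemma~\ref{excess} gives
\[
\rho_\Delta^*\,\Omega^\varphi_{g,n}=\sum_{(\Gamma,f)}
\frac1{|\Aut(\Gamma,f)|}\,
\rho_{f*}\big((-\psi_{e(f)}-\psi'_{e(f)})\,w_\Gamma\big),
\]
where the sum is now over the isomorphism classes of graphs with a
$\Delta$-structure. Cutting the edge $e(f)$ identifies such a pair with
a collection of stable graphs $\Gamma_u\in\G_{g(u),n(u)}$, one for each
vertex $u$ of $\Delta$. Under this identification
$\Aut(\Gamma,f)=\prod_u\Aut(\Gamma_u)$ and
$\rho_f=\prod_u\rho_{\Gamma_u}$.

The operators $P$ at different edges act on different factors $B$. By
\eqref{module} and \eqref{inverse}, multiplication by
$-\psi_{e(f)}-\psi'_{e(f)}$ therefore removes the operator at $e(f)$ and
leaves the others in place:
\[
(-\psi_{e(f)}-\psi'_{e(f)})\,w_\Gamma=
h_\Delta\Big(\bigotimes_{u\in V(\Delta)}w_{\Gamma_u}\Big).
\]
Summing over the $\Gamma_u$ we obtain \eqref{gluing} for $\Delta$. Thus
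$\Omega^\varphi$ is a \cft.

Each operator $P$ raises the weight by one. A term of \eqref{graphsum}
which comes from components of $\varphi$ of weights $d_v$ therefore has
dimension $\sum_vd_v+|E(\Gamma)|$. Its degree is
$\sum_vk(g(v),n(v),d_v)$, which is at least $\sigma\chi(g,n)$ by
\eqref{additive}. Hence $\Omega^\varphi$ has slope at least $\sigma$.

It follows that $\varphi\mapsto c(\Omega^\varphi)$ maps $\CC_\sigma(V)$
to itself. The graph without edges contributes $\varphi_{g,n}$ to
$c_{g,n}(\Omega^\varphi)$, and the other graphs involve only the
components of $\varphi$ for smaller pairs. By induction this map is
bijective. The last statement now follows from Theorem~\ref{main}.
\end{proof}

\begin{crl}
\label{taut}
Every \cft\ of slope greater than $\frac{20}7$ takes values in the
tautological classes. \qed
\end{crl}

\section{The Moduli Space of Rank One Theories}
\label{rankone}

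\subsection{Invertible and Noninvertible Theories}

Let $V=\nc$ with its standard form. As in \cite{KK}, we write
$I_{g,n}=\int_{\M_{g,n}}\Omega_{g,n}$, we define the potentials by
$\Phi_g(x)=\sum_nI_{g,n}x^n/n!$, and we call $\Omega$ \emph{invertible}
if $I_{0,3}\ne0$. The component of $\Omega_{g,n}$ of degree zero is
$I_{0,3}^{\chi}$, so in that case the classes $\Omega_{g,n}^{-1}$ form
an inverse with respect to the tensor product. Teleman's theorem
\cite{Te} says that for an invertible theory and $n\ge1$
\begin{equation}
\label{teleman}
\Omega_{g,n}=I_{0,3}^{\chi}\,
\exp\Big(\sum_{i\ge1}\big(s_i\,\kappa_i+u_i\,\mathrm{ch}_{2i-1}\big)\Big),
\end{equation}
where the $s_i$ and $u_i$ are constants and $\mathrm{ch}$ is the Chern
character of the Hodge bundle. For the remaining theories we have the
following.

\begin{thm}
\label{summary}
\begin{enumerate}
\item A noninvertible rank one \cft\ has slope at least $1$, and its
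fourth tensor power is zero. The components of $\Omega_{g,n}$ of degree
less than $2\chi$ pair to zero with all tautological classes.
\item The numbers \eqref{numbers} with $a_1\ge\cdots\ge a_n$ are free
coordinates on the moduli space of rank one \cfts\ of slope at least
$\frac83$.
\item Let $\Phi_0=\Phi_1=0$, and for each $g\ge2$ let $\Phi_g$ be any
polynomial of degree at most $g-1$. Then there is a rank one \cft\ with
these potentials.
\end{enumerate}
\end{thm}

\begin{proof}
The first sentence of (1) follows from Theorem~\ref{gap} and
Corollary~\ref{nilpotent}. By \cite[Sec.~6.3]{KK} we have $\Phi_0=0$. A
minimal class in genus zero is determined by its integral, so
$\Omega_{0,n}=0$ for all $n$ by induction. Hence
$\rho_\Gamma^*\Omega_{g,n}=0$ whenever $\Gamma$ has a vertex of genus
zero. By Theorem $\star$ of Graber and Vakil \cite{GV}, a tautological
class of degree $2d\ge2g$ is a sum of push forwards from such graphs.
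Finally, $d\ge g$ is equivalent to $k(g,n,d)<2\chi$.

Statement (2) is Theorem~\ref{main}. The coordinates with $d=0$ are the
$I_{g,n}$ with $n\le g-1$, and all the other $I_{g,n}$ vanish. This
gives (3).
\end{proof}

\begin{crl}
There is a polynomial in finitely many of the $I_{g,n}$ with $n\ge1$
which vanishes on all invertible rank one \cfts, but not on all rank one
\cfts. In particular, the invertible theories are not dense.
\end{crl}

\begin{proof}
Consider the $78$ numbers $I_{g,n}$ with $2\le g\le13$ and
$1\le n\le g-1$. The corresponding moduli spaces have dimension at most
$48$. By \eqref{teleman}, on invertible theories these numbers are
polynomials in the $73$ parameters $I_{0,3}$, $s_1,\ldots,s_{48}$,
$u_1,\ldots,u_{24}$. They therefore satisfy a nontrivial polynomial
equation. By Theorem~\ref{summary}, on noninvertible theories they take
arbitrary values.
\end{proof}

\subsection{Theories with a Unit}

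The same freedom occurs among theories with a flat unit $e$, that is,
theories in which inserting $e$ is the pull back along the forgetful map
and $\Omega_{0,3}(e,a,b)=h(a,b)$. Here we regard the classes as
multilinear forms by means of $h$.

Let $W=\nc[v]/(v^3)$ be the cohomology ring of $\mathbb{CP}^2$, with
basis $e=1$, $v$, $p=v^2$. Let $\theta$ be the coefficient of $p$ and
put $h(a,b)=\theta(ab)$. The associated topological field theory is
$\omega_{g,n}(a_1,\ldots,a_n)=\theta\big(a_1\cdots a_n(3p)^g\big)$.

\begin{prop}
Let $\Omega$ be a rank one \cft\ of slope at least $\frac83$. For
$g\le1$ put $\Omega^+_{g,n}=\omega_{g,n}$. For $g\ge2$ let
$\Omega^+_{g,n}$ vanish when one of the arguments is $p$, and put
\[
\Omega^+_{g,n}(\underbrace{v,\ldots,v}_m,e,\ldots,e)=\pi^*\Omega_{g,m},
\]
where $\pi$ forgets the points labeled by $e$. Extended by symmetry,
these classes form a \cft\ on $W$ with flat unit $e$.
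\end{prop}

\begin{proof}
Only \eqref{gluing} for $g\ge2$ and graphs with one edge needs to be
checked. The edge carries $e\otimes p+v\otimes v+p\otimes e$. Note that
$\Omega$ vanishes in genus zero and one by \eqref{cone}. Note also that
$\Omega^+$ vanishes in positive genus as soon as one argument is $p$,
and in genus one unless all arguments are $e$.

Suppose that all vertices have positive genus. Then both sides of
\eqref{gluing} vanish if an argument is $p$. Otherwise only $v\otimes v$
contributes, and the equation is the pull back of \eqref{gluing} for
$\Omega$.

Suppose that one vertex has genus zero, and let $a$ be the product of
the arguments on its tails. The right hand side is the class at the
other vertex with $a$ inserted at the node. If $a$ is $e$ or $v$, then
$\pi$ contracts the rational component, and the two sides agree.
Otherwise $a$ is a multiple of $p$ and the right hand side vanishes. So
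does the left hand side, because either an argument is $p$, or the
rational component survives under $\pi$ and $\Omega$ vanishes in genus
zero.
\end{proof}

\begin{rem}
A semisimple theory with a flat unit is determined by its topological
part and an $R$-matrix \cite{Te}. The theories $\Omega^+$ all coincide
in genus zero and one, while their intersection numbers
\eqref{numbers} with all arguments equal to $v$ are arbitrary.
\end{rem}

\end{document}
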